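# Totally equimodular matrices and box-perfect graphs: structure and recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matrix $A$ is totally equimodular exactly when $\{x:Ax\le b\}$ is a box-TDI polyhedron for every $b$. We prove a decomposition theorem for totally equimodular matrices of arbitrary rank and deduce that they can be recognized in polynomial time. Previous results required linearly independent rows. We also prove that recognizing box-perfect graphs is co-NP-complete. Thus, unless NP = co-NP, the 1982 problem of Cameron and Edmonds cannot be answered by a good characterization.

## 1. Introduction

A rational matrix of full row rank is *equimodular* if its nonzero maximal minors all have the same absolute value. A matrix is *totally equimodular* (TE) if every linearly independent set of its rows is equimodular.

Chervet, Grappe and Robert [5] proved that a polyhedron is box-totally dual integral (box-TDI) if and only if the affine hull of each face is defined by an equimodular matrix. They also showed that $A$ is TE if and only if $\{x:Ax\le b\}$ is box-TDI for all rational $b$. So TE matrices are to box-TDI polyhedra what totally unimodular (TU) matrices are to box-TDI systems.

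### Previous results

Seymour's decomposition theorem [15] describes all TU matrices and gives a polynomial recognition algorithm. The question whether TE matrices can be recognized in polynomial time was posed in [5]. The best results so far concern matrices of full row rank.

- Chervet, Grappe and Vallée [6] partitioned the rows of such a TE matrix into four kinds of blocks. They showed that their key lemma fails when rows are dependent, and asked for a decomposition theorem for general TE matrices.
- Choi and Vallée [7] classified one of the four kinds of blocks.
- Grappe and Vallée [13] gave a polynomial recognition algorithm for full row rank.

These results do not settle the general problem, since a matrix can have exponentially many row bases.

A graph is *box-perfect* if the system $x\ge0$, $x(K)\le1$ for all cliques $K$, is box-TDI. Cameron and Edmonds asked in 1982 for a characterization of these graphs [1]. Ding, Zang and Zhao [11] treated several classes and conjectured a general answer, which was refuted in [5]. Chervet and Grappe [3] determined when a graph and its complement are both box-perfect. Recognizing box-perfect graphs is in co-NP (Cook [8]; see [11, §1]). Co-NP-hardness was known for general box-TDI systems [10] and polyhedra [4].

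### New results

Each row of a TE matrix is a multiple of a $\{0,\pm1\}$-vector, and rescaling rows preserves total equimodularity. It therefore suffices to consider $\{0,\pm1\}$-matrices.

A *2-separation* of $A$ consists of partitions $X_1\cup X_2$ of the rows and $Y_1\cup Y_2$ of the columns such that
$$A[X_1,Y_2]=0,\qquad \operatorname{rank}A[X_2,Y_1]\le1,\qquad |X_i|+|Y_i|\ge2\quad(i=1,2).$$
These are the 2-separations of the matroid of $[I\mid A]$. A matrix is *prime* if it has none.

**Theorem 1.** *A prime $\{0,\pm1\}$-matrix $A$ is TE if and only if at least one of the following holds.*

- **(a)** *$A$ is TU.*
- **(b)** *Every row has at most two nonzero entries.*
- **(c)** *Some row has at least three nonzero entries, and every such row $a$ satisfies the following. If $|\operatorname{supp}a|$ is odd, deleting any one column of $\operatorname{supp}a$ from $A$ leaves a TU matrix. If it is even, deleting any two columns of $\operatorname{supp}a$ leaves a TU matrix.*
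- **(d)** *All entries are $\pm1$, and for every $k$, every nonzero minor of order $k$ equals $\pm2^{k-1}$.*
- **(e)** *$A$ is one of the finitely many prime TE $\pm1$-matrices with four or six columns.*

Type (b) consists of edge-vertex incidence matrices of bidirected graphs. Types (c) and (d) are close to TU: two column deletions, or one elimination step and rescaling, produce a TU matrix.

**Theorem 2.** *Every $\{0,\pm1\}$-matrix $A$ can be decomposed along 2-separations, in polynomial time, into prime pieces with some rows marked, so that $A$ is TE if and only if:*

- *every piece is of one of the types (a)–(e);*
- *in every non-TU piece with a zero entry, each marked row has an odd number of nonzero entries;*
- *in every non-TU piece without zero entries, no row is marked.*

*Whether an arbitrary rational matrix is TE can be decided in polynomial time.*

**Theorem 3.** *Recognizing box-perfect graphs is co-NP-complete. This holds even for perfect graphs having a clique whose deletion leaves maximum degree at most one.*

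Theorem 2 answers the questions of [5] and [6]. Theorem 3 shows that box-total dual integrality is hard to recognize even for explicitly given $0/1$ packing systems that are known to be TDI.

The proof of Theorem 1 studies the rows of minimally non-TU submatrices. In a prime TE matrix with a zero entry, these rows vanish outside the submatrix (Section 3). An ear decomposition then shows that every such submatrix contains almost the whole support of every row with three or more nonzero entries (Section 4). The shortest-path arguments are in the style of Truemper [16].

## 2. Preliminaries

We identify rows with vectors and write $a[W]$ for the restriction of a row $a$ to a set $W$ of columns. *Resigning* means multiplying rows or columns by $-1$.

A nonzero vector of a subspace is *elementary* if its support is inclusionwise minimal. The subspace is *regular* if every elementary vector is a multiple of a $\{0,\pm1\}$-vector. Regularity is preserved by direct sums, by deleting coordinates, and by passing to the vectors that vanish on given coordinates.

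By Heller's theorem (see [5, §4.1]), a matrix of full row rank is equimodular if and only if its row space is regular. Hence **$A$ is TE if and only if every set of rows spans a regular subspace.** In particular, TU matrices are TE, and submatrices of TE matrices are TE.

A *violator* $(R,C)$ of a $\{0,\pm1\}$-matrix $A$ is a non-TU submatrix $V=A[R,C]$ whose proper submatrices are all TU. We use the theorem of Camion and Gomory ([2]; see [9, Ch. 6]):

> A violator $V$ is square, $\det V=\pm2$, and all entries of $V^{-1}$ are $\pm\frac12$. Every row and column of $V$ has a positive even number of nonzero entries.

For $a\in R$, let $r^a\in\{\pm1\}^C$ be the corresponding column of $2V^{-1}$. It spans the kernel of $A[R-a,C]$, and the vectors $r^a$ form a basis of $\mathbb Q^C$.

A prime non-TU matrix has no zero row or column, no two parallel rows, and no two parallel columns. Each of these would give a 2-separation with one side of size two.

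**Lemma 4.** *Let $(R,C)$ be a violator of a TE $\{0,\pm1\}$-matrix $A$.*

1. *Restricted to $R$, every column of $A$ is zero or, up to sign, a column of $A[R,C]$. In particular, two rows containing a $2\times2$ violator have the same support.*
2. *Suppose that columns $c\in C$ and $c'\notin C$ agree on $R$. If a row $w$ satisfies $|w_c-w_{c'}|=1$, then $w$ vanishes on $C-c$.*

*Proof.* (1) Let $c'\notin C$ and write $V^{-1}A[R,C+c']=[I\mid z]$. The rows of this matrix are elementary in its row space, so $z\in\{0,\pm1\}^C$. Suppose that $z_i,z_j\ne0$ with $i\ne j$.

The row space of $A[R-a,C+c']$ is $\{(y,y\cdot z):y\cdot r^a=0\}$. The choice $y=r^a_ie_i-r^a_je_j$ gives an elementary vector. Its last entry is even, so regularity forces it to be zero. Thus $r^a_iz_i=r^a_jz_j$ for all $a\in R$. This is impossible because the $r^a$ span $\mathbb Q^C$. So $z$ has at most one nonzero entry.

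(2) After exchanging $c,c'$ and negating $w$ if necessary, assume $w_c=1$ and $w_{c'}=0$. Change signs so that every $r^a_c=1$, and put $s_a=\sum_{i\in C-c}w_ir^a_i$.

The matrix $A[R-a+w,C+c']$ has full row rank. Its kernel is spanned by the vector with entries $r^a_i$ on $C-c$, entry $-s_a$ at $c$, and entry $1+s_a$ at $c'$. By equimodularity and Cramer's rule, these entries lie in $\{0,\pm1\}$. Hence $s_a\in\{0,-1\}$.

The parity of $s_a$ does not depend on $a$, so all $s_a$ have a common value $s$. The vector with entry $-s$ at $c$ and entries $w_i$ on $C-c$ is then orthogonal to every $r^a$, so it is zero. ∎

The *graph* of a matrix is the bipartite graph on its rows and columns with an edge for each nonzero entry. For a set $U$ of columns, $\Gamma_U$ denotes this graph with the nodes of $U$ deleted.

**Lemma 5.** *Let $b_1,j_1,b_2,\dots,j_{t-1},b_t$ be an induced path between rows in the graph of a TE $\{0,\pm1\}$-matrix. Let $w=b_1\pm b_2\pm\dots\pm b_t$ be the combination vanishing on $J=\{j_1,\dots,j_{t-1}\}$. If $R$ is a set of rows vanishing on $J$, then $R$ together with $w$ forms a TE matrix.*

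*Proof.* For $R'\subseteq R$, the span of $R'\cup\{w\}$ consists of the vectors in the span of $R'\cup\{b_1,\dots,b_t\}$ that vanish on $J$. It is therefore regular. ∎

## 3. A dichotomy

Call a $\{0,\pm1\}$-matrix *closed* if, for every violator $(R,C)$, the rows of $R$ vanish outside $C$.

**Lemma 6.** *Closed matrices are TE.*

*Proof.* Submatrices of closed matrices are closed. We use induction on the number of columns. Let $S$ be a set of rows. If $S$ is TU, its span is regular. Otherwise it contains a violator $(R,C)$, and $R$ spans $\mathbb Q^C$. The span of $S$ is then the direct sum of $\mathbb Q^C$ and the span of $S$ restricted to the other columns. The second summand is regular by induction. ∎

**Proposition 7.** *A prime TE $\{0,\pm1\}$-matrix is closed or has no zero entry.*

*Proof.* Suppose that a violator $(R,C)$ shows that $A$ is not closed. Let $U\supsetneq C$ be the set of columns that are nonzero on $R$. By Lemma 4(1), after resigning, $U$ splits into $|C|$ classes of columns that agree on $R$. Any transversal of these classes forms a violator with $R$. Let $U_1$ be a class with at least two columns.

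*Step 1: $|R|=2$, and some row with support $U$ is not constant on $U_1$.*

Call a row a *source* if it is not constant on $U_1$, and a *sink* if it is nonzero on $U\setminus U_1$. The rows of $R$ are not sources and are isolated in $\Gamma_U$.

Suppose that no path in $\Gamma_U$ joins a source to a sink. Let $X_1$ be the set of rows reachable from sources, and let $Y_1$ consist of $U_1$ and the reachable columns. Let $X_2,Y_2$ be the complements. Then $A[X_1,Y_2]=0$. Each row of $A[X_2,Y_1]$ is constant on $U_1$ and zero elsewhere. Since $U_1\subseteq Y_1$ and $R\subseteq X_2$, this is a 2-separation, a contradiction.

Take a shortest path $b_1,j_1,\dots,b_t$ from a source to a sink, where $t\ge1$. Form $w$ as in Lemma 5. Only $b_1$ is a source and only $b_t$ is a sink. So $w$ differs from $b_1$ by a constant on $U_1$, and $w$ has an entry $\pm1$ in some column $d\in U\setminus U_1$. The matrix formed by $A[R,U]$ and $w[U]$ is TE, and hence $w[U]$ is a $\{0,\pm1\}$-vector.

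Choose $c,c'\in U_1$ where $b_1$ differs. Apply Lemma 4(2) with a transversal containing $c$ and $d$. It gives $|w_c-w_{c'}|\ne1$. Therefore $b_1$ takes the values $1$ and $-1$ on $c,c'$.

Every row of $R$ that is nonzero on $U_1$ now forms a $2\times2$ violator with $b_1$, so it has the same support as $b_1$. There are at least two such rows. Two independent $\{0,\pm1\}$-vectors with equal support contain a $2\times2$ violator. Minimality of $A[R,C]$ thus gives $|R|=2$. A $2\times2$ violator has no zero entry, so both rows of $R$, and also $b_1$, have support $U$.

*Step 2: every row has full support.*

Let $S$ be the set of all rows with support exactly $U$. Call the parallel classes of columns of $A[S,U]$ *atoms*. The columns $c,c',d$ lie in three different atoms. If a $\{0,\pm1\}$-vector has nonzero entries in two different atoms, it forms a $2\times2$ violator with some row of $S$. By Lemma 4(1), each row outside $S$ therefore meets at most one atom.

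Let $\Gamma$ be the graph of $A$ with the rows of $S$ deleted. Suppose that a path in $\Gamma$ joins two different atoms, and take a shortest one. It contains at least two rows. Its inner columns lie outside $U$, and its rows other than the first and last vanish on $U$. The combination $w$ of its rows given by Lemma 5 meets exactly two atoms, and $w[U]$ is a $\{0,\pm1\}$-vector. Applied to the TE matrix formed by $A[S,U]$ and $w[U]$, Lemma 4(1) says that $w$ is nonzero on all of $U$. This is impossible, since there is a third atom.

Thus each component of $\Gamma$ meets at most one atom. If $X_1,Y_1$ are the rows and columns of a component, then $A[X_1,Y_2]=0$ and $\operatorname{rank}A[X_2,Y_1]\le1$. Also $S\subseteq X_2$. As $A$ is prime, each component is a single node. Any row outside $S$ or column outside $U$ would therefore be zero. Hence $A=A[S,U]$. ∎

## 4. Prime closed matrices

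**Proposition 8.** *Let $A$ be prime and closed, with a violator $(R,C)$. Let $a$ be any row of $A$.*

1. *Suppose $|\operatorname{supp}a|\ge3$. Then $C$ contains all of $\operatorname{supp}a$ if its size is odd, and all but at most one of its columns if its size is even.*
2. *If $|\operatorname{supp}a|$ is even, then $a$ belongs to some violator.*

*Proof.* Let $W$ be a nonempty set of columns. Call $r\in\{\pm1\}^W$ a *sign vector of $W$* if it spans the kernel of $A[S,W]$ for some set $S$ of $|W|-1$ rows. We say that $S$ *determines* $r$.

In this situation $A[S,W]$ is TU. Indeed, the rows of a violator in it would vanish outside the violator, forcing $r$ to vanish on its columns. The vector of signed maximal minors of $A[S,W]$ is therefore $\pm r$. Appending a row $b[W]$ gives determinant $\pm\, b[W]\cdot r$. Consequently:

**(F1)** If $|b[W]\cdot r|\ge2$, then $b$ belongs to a violator whose columns lie in $W$, and so $\operatorname{supp}b\subseteq W$.

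By parity, this implies:

**(F2)** If $\operatorname{supp}b\not\subseteq W$, then $b[W]\cdot r$ is $0$ when $b[W]$ has even support size, and $\pm1$ otherwise.

Call $W$ *full* if its sign vectors span $\mathbb Q^W$. The vectors $r^a$ of the violator show that $C$ is full. For full $W$, (F2) shows that any row whose restriction to $W$ is nonzero and has even support size vanishes outside $W$. This applies in particular to the rows determining a sign vector of $W$.

*Adding an ear.* Let $W\supseteq C$ be full, and suppose some column lies outside $W$. Let $X_2,Y_2$ be the rows and columns of the component of $\Gamma_W$ containing that column. Both sets are nonempty. They do not form a side of a 2-separation, so $\operatorname{rank}A[X_2,W]\ge2$.

Choose a shortest path $b_1,j_1,\dots,j_{t-1},b_t$ in $\Gamma_W$ whose end rows have linearly independent restrictions to $W$. The path is induced. Its inner rows vanish on $W$, because a nonzero restriction would be independent of one of the two end restrictions.

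Put $J=\{j_1,\dots,j_{t-1}\}$ and $W'=W\cup J$. After resigning along the path, its rows restricted to $W'$ are
$$b_1=e_{j_1}-p,\qquad b_s=e_{j_s}-e_{j_{s-1}}\quad(1<s<t),\qquad b_t=q-e_{j_{t-1}},$$
where $p,q\in\{0,\pm1\}^W$ are linearly independent. Neither $b_1$ nor $b_t$ vanishes outside $W$, so $p$ and $q$ have odd support size. By (F2), $p\cdot r$ and $q\cdot r$ are $\pm1$ for every sign vector $r$ of $W$.

For $0\le\alpha<\beta\le t$, put
$$W_{\alpha,\beta}=W\cup\{j_s:s\le\alpha\text{ or }s\ge\beta\}.$$
Extend $r$ to a vector $r^{\alpha,\beta}$ on $W_{\alpha,\beta}$ by giving $j_s$ the value $p\cdot r$ for $s\le\alpha$ and the value $q\cdot r$ for $s\ge\beta$. This is a sign vector of $W_{\alpha,\beta}$. It is determined by the rows determining $r$ together with $b_1,\dots,b_\alpha,b_{\beta+1},\dots,b_t$.

In particular, every sign vector of $W$ extends to one of $W'$. For $1\le\alpha<t$ we have
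$$r^{\alpha,\alpha+1}-r^{\alpha-1,\alpha}=\big((p-q)\cdot r\big)\,e_{j_\alpha},$$
and this is nonzero for some $r$. Hence $W'$ is full.

**Claim.** *If a row $a$ is nonzero on $J$ and has $\tau\ge3$ nonzero entries in $W'$, then $\tau$ is even and exactly one of these entries lies in $J$.*

Let $\gamma_1,\dots,\gamma_h$ be the nonzero entries of $a$ on $J$, in columns $j_{s_1},\dots,j_{s_h}$ with $s_1<\dots<s_h$. Put $d=1$ if $\tau$ is odd and $d=2$ otherwise. The claim says that $h<d$, so suppose $h\ge d$.

For $0\le g\le h-d$, take $\alpha=s_{g+1}-1$ and $\beta=s_{g+d}+1$. The row $a$ has an even number $\tau-d$ of nonzero entries in $W_{\alpha,\beta}$, and does not vanish outside that set. By (F2), it is orthogonal to every $r^{\alpha,\beta}$. Since $W$ is full,
$$a[W]+(\gamma_1+\dots+\gamma_g)\,p+(\gamma_{g+d+1}+\dots+\gamma_h)\,q=0.$$
If $h>d$, subtracting the equations for $g=0$ and $g=1$ gives $\gamma_1p=\gamma_{d+1}q$, contrary to independence. If $h=d$, then $a[W]=0$ and $\tau=d\le2$, again a contradiction. This proves the claim.

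Starting from $C$ and adding ears, we obtain full sets $C=W_0\subset\dots\subset W_l$, where $W_l$ contains all columns. Put $\tau_i=|\operatorname{supp}a\cap W_i|$. By the claim, whenever this sequence increases to a value at least three, it increases by one and the new value is even.

If $\tau_l\ge3$ is odd, it follows that $\tau_0=\tau_l$. If $\tau_l\ge4$ is even and $\tau_0<\tau_l$, the last increase starts from the odd value $\tau_l-1\ge3$, which must then equal $\tau_0$. This proves (1).

For (2), the row $a$ is nonzero and $W_l$ is full, so $a\cdot r\ne0$ for some sign vector $r$ of $W_l$. This number is even, and (F1) applies. ∎

**Corollary 9.** *A prime $\{0,\pm1\}$-matrix is closed if and only if it is of type (a), (b) or (c).*

*Proof.* Necessity follows from Proposition 8(1), applied to every violator.

Conversely, suppose $A$ is of one of these types, and let $a$ be a row of a violator $(R,C)$. Then $|\operatorname{supp}a\cap C|$ is positive and even. If $|\operatorname{supp}a|\le2$, this gives $\operatorname{supp}a\subseteq C$. Otherwise (c) applies. For odd support size it gives $\operatorname{supp}a\subseteq C$ directly. For even support size it shows that $C$ misses at most one column of $\operatorname{supp}a$, and by parity it misses none. ∎

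## 5. Matrices without zeros

Let $A=(a_{kl})$ be a $\pm1$-matrix. Its *core at $(i,j)$* is the $0/1$-matrix with entries
$$\tfrac12(1-a_{ij}a_{il}a_{kj}a_{kl}),\qquad k\ne i,\ l\ne j.$$
Cores, and the elimination argument in the next lemma, come from [6].

Resigning does not change cores. If we resign so that row $i$ and column $j$ consist of ones, the rows of the core are the vectors $(a_i-a_k)/2$ with coordinate $j$ deleted. Hence, for a square $\pm1$-matrix $H$ of order $k$ and any core $B$ of $H$,
$$|\det H|=2^{k-1}|\det B|.\tag{1}$$
Thus type (d) says exactly that all cores are TU.

**Lemma 10.** *A $\pm1$-matrix is TE if and only if all its cores are TE.*

*Proof.* Resign as above. A set $S$ of rows of the core at $(i,j)$ spans the space of vectors in the span of the rows $S+i$ of $A$ that vanish at $j$. This proves necessity.

Conversely, let $w$ be elementary in the span of a set of rows containing row $i$. If $w_j=0$ for some $j$, then $w$ is elementary in a span of rows of the core at $(i,j)$. If $w$ has full support, the span is one-dimensional and $w$ is a multiple of row $i$. In both cases $w$ is a multiple of a $\{0,\pm1\}$-vector. ∎

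We use the following theorem of Choi and Vallée [7, Corollary 1.2]. It is needed only for the sizes in (e), and not for the algorithm.

> If a $\pm1$-matrix of order $n$ has determinant $\pm2^n$, and each nonzero minor of order $k<n$ equals $\pm2^{k-1}$, then $n\in\{4,6\}$.

**Proof of Theorem 1.** Types (a)–(c) are TE by Corollary 9 and Lemma 6. Type (d) is TE by Lemma 10. Type (e) is finite because its matrices have no parallel rows.

Conversely, let $A$ be prime and TE. By Proposition 7 and Corollary 9, we may assume that $A$ is a $\pm1$-matrix with a non-TU core. Choose a smallest square submatrix $H$ that has a non-TU core. That core is a violator. By (1) and minimality, every core of $H$ is a violator, and the Choi–Vallée theorem applies. So $H$ has order four or six. It remains to show that $H$ uses every column of $A$.

Suppose $c'$ is another column. Apply Lemma 4(1) to a core of $A$ at a position of $H$. It shows that $c'$ is parallel, on the rows of $H$, to a column $c$ of $H$. Resign so that they agree there. Since $A$ is prime, some row $w$ has $w_c\ne w_{c'}$.

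Fix a column $j\ne c$ of $H$, and let $i$ be any row of $H$. In the core of $A$ at $(i,j)$, the entries of row $w$ at $c$ and $c'$ differ by one. By Lemma 4(2), this core row vanishes on the columns of $H$ other than $c$ and $j$. Equivalently, rows $i$ and $w$ of $A$ are parallel on the columns of $H$ other than $c$.

This holds for every row $i$ of $H$. Hence $\operatorname{rank}H\le2$, a contradiction. ∎

## 6. Decomposition and recognition

A 2-separation puts a $\{0,\pm1\}$-matrix in the form
$$A=\begin{pmatrix}A_1&0\\ xy^{\mathsf T}&A_2\end{pmatrix},$$
where $x,y$ are $\{0,\pm1\}$-vectors. We take $x=0$ and $y=0$ if the lower left block is zero, and we take $x,y\ge0$ if $A\ge0$. Put $\eta=1$ if some nonzero row $i$ of $A_2$ has $x_i\ne0$, and $\eta=0$ otherwise.

**Lemma 11.** *$A$ is TE if and only if both of the following matrices are TE:*
$$A'=\begin{pmatrix}A_1&0\\ y^{\mathsf T}&\eta\end{pmatrix},\qquad A''=\begin{pmatrix}x&A_2\end{pmatrix}.$$

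*Proof.* Up to resigning and zero rows and columns, $A'$ and $A''$ are submatrices of $A$. This proves necessity.

For sufficiency, let $\mathcal E(A)$ be the family consisting of the rows of $A$ and the unit vectors $e_j$, one for each column. A *circuit* is a linear dependency in this family with minimal support.

A circuit that involves unit vectors has the form $\sum_{a\in S}\lambda_aa=\sum_jw_je_j$, where $w$ is elementary in the span of $S$. Conversely, every elementary vector $w$ of a span of rows arises in this way: take a minimal subset of those rows whose span contains $w$. Hence a matrix is TE if and only if, in each circuit, the nonzero coefficients of the unit vectors have equal absolute values.

Let $E_i\subseteq\mathcal E(A)$ consist of the elements indexed by $X_i\cup Y_i$, and put $z=(y^{\mathsf T},0)$. A circuit inside $E_1$ or $E_2$ is a circuit for $A'$ or $A''$, respectively.

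Consider a circuit meeting both sides. The spans of $E_1$ and $E_2$ intersect within $\mathbb Qz$. So the two parts of the circuit sum to $\theta z\ne0$ and $-\theta z$. The elements of each part are independent, so each part forms a circuit with $z$.

The family $E_2\cup\{z\}$ is linearly isomorphic to $\mathcal E(A'')$, with $z$ as the first unit vector. Thus all unit vectors in the second part have coefficients $\pm\theta$.

If $\eta=1$, replace $z$ by the last row of $A'$ minus its last unit vector. This turns the first part into a circuit for $A'$, so its unit vectors also have coefficients $\pm\theta$.

If $\eta=0$, every row in $X_2$ equals $\pm z$ or lies in $\mathbb Q^{Y_2}$. The second part is then a single row $\pm z$, and the circuit is a circuit for $A'$. ∎

**Proof of Theorem 2.** For a matrix $A$ with a set $M$ of marked rows, let $A^M$ be obtained by appending, for each marked row, a column with a $1$ in that row and zeros elsewhere. We decide whether $A^M$ is TE, starting with $M=\varnothing$.

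*Decomposition.* A 2-separation of $A$ can be found in polynomial time if one exists. For example, fix two elements on each side and minimize the submodular function $\operatorname{rank}A[X_1,Y_2]+\operatorname{rank}A[X_2,Y_1]$. See also [14, Ch. 20].

Given a 2-separation, replace $A$ by the two pieces
$$\begin{pmatrix}A_1\\ y^{\mathsf T}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}x&A_2\end{pmatrix}.$$
Keep the existing marks. Mark the new row $y^{\mathsf T}$ if some row $i\in X_2$ with $x_i\ne0$ is marked or is nonzero in $A_2$. By Lemma 11 applied to $A^M$, the answer for $(A,M)$ is yes exactly when it is yes for both marked pieces.

Let the size of a matrix be its number of rows plus columns. A matrix of size $N$ is replaced by pieces of sizes $N',N''\ge3$ with $(N'-2)+(N''-2)=N-2$. So after at most $N$ steps, all pieces are prime.

*Prime pieces.* Now let $A$ be prime. If $A$ is TU, then so is $A^M$. Assume that it is not. If $A^M$ is TE, then $A$ is TE, and by Lemma 4(1) no marked row belongs to a violator.

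Suppose $A$ has a zero entry. If $A^M$ is TE, then $A$ is closed by Proposition 7, and all marked rows have odd support size by Proposition 8(2). Conversely, under these two conditions no marked row belongs to a violator. No violator uses an appended column, so $A^M$ is closed and hence TE.

Suppose $A$ has no zero entry. Its rows are pairwise nonparallel, so each belongs to a $2\times2$ violator. Thus $A^M$ is TE exactly when $M=\varnothing$ and $A$ is TE. Together with Theorem 1, this proves the stated characterization.

*Algorithm.* Given a rational matrix, rescale its rows to $\{0,\pm1\}$-vectors, rejecting if this is impossible. Decompose it and check the conditions on marked rows. Total unimodularity can be tested in polynomial time [15], [14, Ch. 20].

For a prime piece with $n$ columns and a zero entry, check (a)–(c). This takes $O(n^2)$ TU tests.

For a non-TU piece without zeros, run the algorithm on each core, as justified by Lemma 10. A core is a $0/1$-matrix, and so are all its pieces. A $0/1$-matrix without zeros is TU, so these calls make no further calls on cores. The total running time is polynomial. ∎

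## 7. Box-perfect graphs

A graph is box-perfect if and only if it is perfect and its stable set polytope is box-TDI [5, §6.2]. For a perfect graph $G$, this polytope is
$$P=\{x\ge0:\ x(K)\le1\text{ for all }K\in\mathcal K\},$$
where $\mathcal K$ is any family of cliques containing the maximal ones.

For $x\in P$, let $L_x$ be the span of the incidence vectors of the cliques $K\in\mathcal K$ with $x(K)=1$, restricted to $\operatorname{supp}x$. The constraints tight at $x$ span the direct sum of $L_x$ and the coordinate space outside $\operatorname{supp}x$. The face characterization of [5] therefore gives
$$G\text{ is box-perfect}\iff L_x\text{ is regular for every }x\in P.\tag{2}$$

**Proof of Theorem 3.** Membership in co-NP is due to Cook [8]. Given a CNF formula $\varphi$ with nonempty clauses $C_1,\dots,C_m$, we construct a perfect graph that is box-perfect exactly when $\varphi$ is unsatisfiable. The first step adapts the forbidden-pairs construction of Gabow, Maheshwari and Osterweil [12].

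*An auxiliary graph.* Two literal occurrences *conflict* if they are complementary. Let $c(o)$ be the number of occurrences conflicting with $o$.

Start with vertices $t_0,\dots,t_m$. For each occurrence $o$ in $C_i$, add a new path $P_o$ of length $2c(o)+2$ from $t_{i-1}$ to $t_i$. Label its vertices at distances $2,4,\dots,2c(o)$ from $t_{i-1}$ as $v_{o,o'}$, one for each $o'$ conflicting with $o$. Finally add the edge $t_0t_m$. Call the resulting graph $H=(V,E)$.

Call the sets $\{v_{o,o'},v_{o',o}\}$ *pairs*. The pairs are disjoint, and the two vertices of a pair are nonadjacent in $H$.

The graph $H-t_0t_m$ is bipartite with all $t_i$ on one side. So the odd cycles of $H$ are exactly the cycles formed by $t_0t_m$ and one path $P_o$ from each clause. Hence
$$\varphi\text{ is satisfiable}\iff H\text{ has an odd cycle containing no pair}.\tag{3}$$

*The graph $G$.* Its vertex set is $E\cup V$. Make $E$ a clique. Join each $v\in V$ to the set $\delta(v)$ of its incident edges in $H$. Join the two vertices of each pair. Deleting the clique $E$ leaves maximum degree at most one.

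The graph $G$ is obtained by gluing complements of bipartite graphs along the clique $E$, so it is perfect. We can take $\mathcal K$ to consist of $E$, the cliques $K_v=\{v\}\cup\delta(v)$ for $v\in V$, and the pairs.

*Suppose $\varphi$ is satisfiable.* Let $D$ be an odd cycle of length $\ell$ containing no pair, and let $0<\varepsilon<1/\ell$. Define $x$ to be $\varepsilon$ on $E(D)$, $1-2\varepsilon$ on $V(D)$, and zero elsewhere.

Then $x\in P$, and the tight members of $\mathcal K$ are exactly the $K_v$ with $v\in V(D)$. On $\operatorname{supp}x$ they form the matrix $[N\mid I]$, where $N$ is the incidence matrix of $D$. This matrix has maximal minors of absolute values $2$ and $1$. By (2), $G$ is not box-perfect.

*Suppose $\varphi$ is unsatisfiable.* Fix $x\in P$, and put
$$T=\{v\in V:x(K_v)=1\},\qquad F=\{e\in E:x_e>0\}.$$
Let $H_x$ be the graph on $T$ formed by the edges of $F$ with both ends in $T$. If $T$ contains no pair, then $H_x$ is bipartite by (3).

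If $T$ contains a pair $\{v,v'\}$, then
$$2=x(K_v)+x(K_{v'})=x\big(\delta(v)\cup\delta(v')\big)+(x_v+x_{v'})\le x(E)+1\le2.$$
It follows that $x(E)=1$ and $F\subseteq\delta(v)\cup\delta(v')$. Since $v,v'$ are nonadjacent in $H$, the graph $H_x$ is bipartite in this case too. Moreover, on $\operatorname{supp}x$,
$$\chi^{\{v,v'\}}=\chi^{K_v}+\chi^{K_{v'}}-\chi^E,$$
and the three cliques on the right are tight. So pairs contained in $T$ are not needed to span $L_x$.

Thus $L_x$ is the row space of a submatrix of the following matrix $B$. Its columns are indexed by $F\cup V$. Its rows are the incidence vectors of $E$, of the $K_v$ with $v\in T$, and of the pairs not contained in $T$. We show that $B$ is TU.

Deleting a row or column with at most one nonzero entry does not affect whether a $0/1$-matrix is TU. For each pair not contained in $T$, delete the column of one of its vertices outside $T$, and then delete the row of the pair. Next delete all remaining columns of $V$. What remains is an all-ones row on $F$ and the incidence vectors of the sets $\delta(v)\cap F$ for $v\in T$.

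By Ghouila-Houri's criterion [14, Theorem 19.3], it suffices to sign any subset of these rows so that its sum is a $\{0,\pm1\}$-vector. If the subset omits the all-ones row, sign it according to a bipartition of $H_x$. If it contains that row, give that row the sign $-$ and every other row the sign $+$. Both signings work because each edge has two ends.

Hence $B$ is TU and $L_x$ is regular. By (2), $G$ is box-perfect. ∎

**Scope.** Unless NP = co-NP, Theorem 3 excludes any structure theorem for box-perfect graphs that supplies polynomial-size, efficiently checkable certificates. It does not exclude a description by forbidden induced subgraphs whose presence is hard to test. The question in [5] about the integer decomposition property of smooth fully box-integer polyhedra is not settled here.
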